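\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\br{\mathbb R}
\def\bq{\mathbb Q}
\def\ok{\overline K}
\def\rk{\operatorname{rank}}
\def\rad{\operatorname{rad}}

\begin{document}

\title[Lie algebras with small abelian subalgebras]{The maximal dimension of a Lie algebra with small abelian subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a finite-dimensional Lie algebra over a field $K$ of characteristic zero whose abelian subalgebras have dimension at most $n$. We prove that $\dim L$ does not exceed the largest dimension of a compact Lie group of rank $n$, which is $2n^2+n$ except for seven values of $n$. This determines Milentyeva's extremal function for real Lie algebras and real Lie groups for every $n$, and we list the real Lie algebras attaining it. We also determine the function for all $p$-adic fields and all number fields. As a by-product, we obtain the sharp bound $n^2$ for unital associative algebras.
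\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic zero with an algebraic closure $\ok$. All algebras in this paper are finite-dimensional. For a Lie algebra $L$ over $K$, let $\alpha(L)$ denote the largest dimension of an abelian subalgebra of $L$. We consider the function
$$\ell_K(n)=\sup\{\dim L\mid L\mbox{ is a Lie algebra over $K$ with }\alpha(L)\le n\}.$$

Schur (\cite{S}) computed $\alpha(\mathfrak{gl}_m(\mathbb C))$, and Malcev (\cite{Ma}) computed $\alpha(L)$ for all the complex simple Lie algebras. For nilpotent objects, the problem is related to common isotropic subspaces of alternating forms. This relation was used for finite $p$-groups by Ol'shanskii (\cite{O}) and by Buhler, Gupta and Harris (\cite{BGH}).

In \cite{M1}, Milentyeva introduced $\ell_K(n)$ and its analogues for Lie groups and associative algebras, and proved that they grow quadratically over $\br$ and $\mathbb C$. In \cite{M2}, she studied the same problem for nilpotent algebras of class two. Over $\br$, the bounds in \cite{M1} are $2n^2+3n$ for the radical and $2n^2+15n$ for a Levi subalgebra. Together with the example of the compact Lie algebra $\mathfrak{so}_{2n+1}$, they give
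\begin{equation}
2n^2+n\le \ell_\br(n)\le 4n^2+18n. \label{eq-old}
\end{equation}
We know of no later improvement of (\ref{eq-old}).

In this paper, we find the exact value of $\ell_K(n)$ for every $n$ when $K$ is $\br$, a $p$-adic field or a number field. The radical and the Levi subalgebra are estimated together. After passing to the centralizer of a maximal abelian ideal, we can control both of them by one vector-valued alternating form.

\begin{remark} \ Our upper bounds in Theorem \ref{th-main} (i), Theorem \ref{th-gap} and Theorem \ref{th-ass} hold over every field of characteristic zero. Their sharpness comes from anisotropic algebras. We do not determine $\ell_K(n)$ for an algebraically closed $K$.
\end{remark}

\subsection{Real Lie algebras and Lie groups}

Let $\gamma(n)$ denote the largest dimension of a semisimple Lie algebra of rank $n$ over $\ok$. It is also the largest dimension of a compact Lie group of rank $n$. Its values and the types attaining them are as follows (see the appendix).

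\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|l||c|c|l|}
\hline
$n$ & $\gamma(n)$ & types & $n$ & $\gamma(n)$ & types\\
\hline
1 & 3 & $A_1$ & 8 & 248 & $E_8$\\
2 & 14 & $G_2$ & 9 & 251 & $E_8+A_1$\\
3 & 21 & $B_3,\ C_3$ & 10 & 262 & $E_8+G_2$\\
4 & 52 & $F_4$ & 11 & 269 & $E_8+B_3,\ E_8+C_3$\\
5 & 55 & $B_5,\ C_5,\ F_4+A_1$ & 12 & 300 & $B_{12},\ C_{12},\ E_8+F_4$\\
6 & 78 & $B_6,\ C_6,\ E_6$ & $\ge13$ & $2n^2+n$ & $B_n,\ C_n$\\
7 & 133 & $E_7$ & & & \\
\hline
\end{tabular}

\medskip
Table 1.
\end{center}

\noindent In particular, $\gamma(n)=2n^2+n$ unless $n\in\{2,4,7,8,9,10,11\}$.

\begin{theorem} \ Let $n\ge1$.

{\rm (i)} If $\alpha(L)\le n$, then $\dim L\le\gamma(n)$. If the equality holds, then $L$ is semisimple of rank $n$.

{\rm (ii)} If $K$ is formally real, then $\ell_K(n)=\gamma(n)$.

{\rm (iii)} Let $K=\br$. Then $\alpha(L)\le n$ and $\dim L=\gamma(n)$ if and only if $L\otimes\mathbb C$ is of a type listed for $n$ in Table 1 and every simple ideal of $L$ is compact or isomorphic to $\mathfrak{sl}_2(\br)$.
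\label{th-main}
\end{theorem}

\begin{corollary} \ Every real Lie group of dimension greater than $\gamma(n)$ has a closed connected abelian subgroup of dimension greater than $n$. The number $\gamma(n)$ cannot be lowered for any $n$.
\label{cor-real}
\end{corollary}

For large $n$, we can also find the maximum among the algebras with nonzero radical.

\begin{theorem} \ Suppose that $n\ge19$, that $\alpha(L)\le n$ and that $L$ is not semisimple. Then $\dim L\le 2n^2-3n+3$. This bound is attained if $K$ is formally real.
\label{th-gap}
\end{theorem}

\subsection{$p$-adic fields and number fields}

A $p$-adic field means a finite extension of $\bq_p$. Theorem \ref{th-main} covers the number fields with a real embedding. The other ones are covered by the following theorem.

\begin{theorem} \ Let $K$ be a $p$-adic field or a totally imaginary number field. Then
$$\ell_K(n)=n^2+2n$$
for all $n\ge1$. Every Lie algebra attaining this value is a $K$-form of $\mathfrak{sl}_{n+1}$.
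\label{th-padic}
\end{theorem}

\begin{corollary} \ Every Lie group over $\bq_p$ of dimension greater than $n^2+2n$ has a closed subgroup isomorphic to $\mathbb Z_p^{n+1}$. The number $n^2+2n$ cannot be lowered for any $n$ and $p$.
\label{cor-padic}
\end{corollary}

Write $\varphi(n)=n^2+2n$ and define the excess of $L$ by
$$\varepsilon(L)=\dim L-\varphi(\alpha(L)).$$
We deduce Theorem \ref{th-padic} from the following result, which holds for an arbitrary $K$ of characteristic zero.

\begin{theorem} \ If $L$ is not semisimple, then there is an ideal $S$ of $L/\rad L$, possibly zero, such that $\alpha(S)<\alpha(L)$ and $\varepsilon(L)<\varepsilon(S)$.
\label{th-excess}
\end{theorem}

\subsection{Associative algebras}

\begin{theorem} \ Let $B$ be a unital associative algebra over $K$ whose commutative subalgebras have dimension at most $n$, where $n\ge1$. Then $\dim B\le n^2$, and the equality implies that $B$ is central simple. If $K$ is a $p$-adic field or a number field, then the equality is attained for every $n$.
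\label{th-ass}
\end{theorem}

\section{Reduction to semisimple Lie algebras}

\subsection{Preliminaries}

We use the following standard facts in characteristic zero (\cite{B}, Chapter I). Let $H$ be a Lie algebra with radical $R$, and let $N$ be its nilradical, that is, its largest nilpotent ideal. Then $R$ and $N$ are stable under the derivations of $H$ and are compatible with the extension of scalars to $\ok$. We also have
\begin{equation}
[H,R]\subset N\quad\mbox{and}\quad N=\{x\in R\mid \operatorname{ad}_H x\mbox{ is nilpotent}\}. \label{eq-nil}
\end{equation}
If $H$ is an ideal of $L$, then $R=H\cap\rad L$. A semisimple ideal of a Lie algebra is a direct summand.

The rank of a semisimple Lie algebra $S$ always means the rank of $S\otimes\ok$. Since a Cartan subalgebra of $S$ is abelian, we have $\rk S\le\alpha(S)$. By projecting abelian subalgebras to the summands, we see that
$$\alpha(L_1\oplus L_2)=\alpha(L_1)+\alpha(L_2).$$
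The functions $\gamma$ and $\varphi$ are strictly increasing and vanish at $0$. They satisfy
\begin{equation}
\gamma(a)+\gamma(b)\le\gamma(a+b)\quad\mbox{and}\quad \varphi(a)+\varphi(b)<\varphi(a+b) \label{eq-super}
\end{equation}
for $a,b\ge1$.

The next lemma is well known (cf.\ \cite{BGH}).

\begin{lemma} \ Let $\omega:V\times V\to A$ be an alternating bilinear map with $\dim A=k$. Then there is a subspace $W$ of $V$ such that $\omega(W,W)=0$ and $\dim V\le(k+1)\dim W$.
\label{lem-iso}
\end{lemma}

\begin{proof} Take a maximal subspace $W$ with $\omega(W,W)=0$. By the maximality, the kernel of the map $V\to{\rm Hom}(W,A)$ given by $x\mapsto\omega(x,\cdot)$ is $W$.
\end{proof}

\subsection{First reduction}

Suppose that $L$ is not semisimple. Take an abelian ideal $A$ of $L$ which is maximal with respect to inclusion. Then $A\ne0$. Its centralizer
$$H=\{x\in L\mid [x,A]=0\}$$
is an ideal of $L$. So the radical $R$ and the nilradical $N$ of $H$ are also ideals of $L$. Let $S$ be a Levi subalgebra of $H$. Then $S\cong H/R$ is isomorphic to an ideal of $L/\rad L$. Write $V=N/A$ and
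$$k=\dim A\ge1,\quad d=\alpha(L)-k\ge0,\quad v=\dim V,\quad t=\dim R/N.$$
Since $L/H$ embeds in $\mathfrak{gl}(A)$, we have
\begin{equation}
\dim L\le k^2+k+v+t+\dim S. \label{eq-dim}
\end{equation}

Part (i) of the next proposition is the Lie algebra version of a classical argument on the centralizer of a maximal abelian normal subgroup, used for example in the theory of solvable linear groups.

\begin{proposition} \ {\rm (i)} The center of $N$ is $A$, and $[N,N]\subset A$. So the bracket induces an alternating map $\omega:V\times V\to A$ with zero radical. It satisfies
\begin{equation}
\omega(xu,w)+\omega(u,xw)=0\quad\mbox{for }x\in H\mbox{ and }u,w\in V. \label{eq-inv}
\end{equation}

{\rm (ii)} $v\le(k+1)d$.

{\rm (iii)} $t\le v/2$.

{\rm (iv)} $\alpha(S)\le d$. If $t>0$, then $\alpha(S)\le d-1$.

{\rm (v)} If $L$ has no simple ideal, then $S$ acts faithfully on $V$.
\label{prop-red}
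\end{proposition}

\begin{proof} (i) The center of $N$ is an abelian ideal of $L$ containing $A$. Hence it equals $A$. Let $N=N^1\supset N^2\supset\cdots$ be the lower central series, and let $N^c$ be its last nonzero term. Suppose that $c\ge3$. Then
$$[N^{c-1},N^{c-1}]\subset N^{2c-2}=0.$$
So $N^{c-1}+A$ is an abelian ideal of $L$. This implies $N^{c-1}\subset A$ and hence $N^c=0$, a contradiction. Thus $c\le2$ and $[N,N]\subset A$. The formula (\ref{eq-inv}) follows from the Jacobi identity and $[H,A]=0$.

(ii) Take $W\subset V$ as in Lemma \ref{lem-iso}. Its inverse image in $N$ is an abelian subalgebra of dimension $k+\dim W$. Hence $\dim W\le d$.

(iii) By (\ref{eq-nil}) and (i), the Lie algebra $R/N$ is abelian and acts on $V$. Decompose $V\otimes\ok=\bigoplus_\lambda V_\lambda$ into generalized weight spaces. By (\ref{eq-inv}), we have $\omega(V_\lambda,V_\mu)=0$ unless $\lambda+\mu=0$. The radical of $\omega$ remains zero over $\ok$. So the nonzero weights occur in pairs $\pm\lambda$, and there are at most $v/2$ such pairs.

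Suppose that every weight vanishes at $x\in R\otimes\ok$. The operator $\operatorname{ad}x$ maps $H\otimes\ok$ into $N\otimes\ok$, is nilpotent on $V\otimes\ok$ and is zero on $A\otimes\ok$. Hence it is nilpotent, and $x\in N\otimes\ok$ by (\ref{eq-nil}). Thus the weights span the dual space of $(R/N)\otimes\ok$, which gives $t\le v/2$.

(iv) Let $C$ be an abelian subalgebra of $S$. Then $A\oplus C$ is abelian, so $\dim C\le d$. Suppose that $t>0$. Since $S$ acts trivially on $R/N$, the complete reducibility gives an $x\in R\setminus N$ with $[S,x]=0$. Then $A\oplus Kx\oplus C$ is abelian, so $\dim C\le d-1$.

(v) Suppose that a simple ideal $T$ of $S$ acts trivially on $V$. It also acts trivially on $R/N$ and on $A$. So $[T,R]=0$ by the complete reducibility, and $T$ is an ideal of $H$. Since $T=[T,T]$, we have
$$[L,T]\subset[[L,T],T]\subset[H,T]\subset T.$$
Thus $T$ is a simple ideal of $L$.
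\end{proof}

By (\ref{eq-dim}) and Proposition \ref{prop-red} (ii) and (iii), we have
\begin{equation}
\dim L-\dim S\le\begin{cases}(k+1)(k+d) & \text{if $t=0$},\\ (k+1)(k+\frac32d) & \text{if $t>0$}.\end{cases} \label{eq-diff}
\end{equation}

\medskip
\noindent {\it Proof of Theorem \ref{th-excess}.} Take $S$ as above. Then $\alpha(S)\le d<\alpha(L)$. We compute
\begin{align*}
\varphi(k+d)-\varphi(d)-(k+1)(k+d) & =(k-1)d+k>0,\\
\varphi(k+d)-\varphi(d-1)-(k+1)(k+\tfrac32d) & =\tfrac12(k+1)d+k+1>0.
\end{align*}
Use the first line if $t=0$ and the second line if $t>0$. By (\ref{eq-diff}) and Proposition \ref{prop-red} (iv), we get
$$\dim L-\dim S<\varphi(\alpha(L))-\varphi(\alpha(S))$$
in both cases. This is the desired inequality. \hfill$\square$

\subsection{Second reduction}

The increments of $\gamma$ can be small. For example, $\gamma(9)-\gamma(8)=3$. So Theorem \ref{th-excess} alone does not imply Theorem \ref{th-main}. We also need the fact that an exceptional algebra can act faithfully on $V$ only when $V$ is large.

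\begin{lemma} \ Retain the notation of Section 2.2. If $S$ has rank $r$ and acts faithfully on $V$, then
$$\dim S\le 2r^2+r+\frac v2.$$
\label{lem-exc}
\end{lemma}

\begin{proof} We may assume $S\ne0$. Let $T_1,\ldots,T_m$ be the simple ideals of $S\otimes\ok$, with ranks $r_1\ge\cdots\ge r_m$. Put $e_i=\dim T_i-2r_i^2-r_i$. This number is positive only for the types $G_2,F_4,E_7$ and $E_8$, where it is $4,16,28$ and $112$, respectively. In all cases $e_i\le 2r_i^2$. Hence
$$\sum_{i\ge2}e_i\le\sum_{i\ge2}4r_1r_i\le2r^2-2\sum_{i\ge1}r_i^2,$$
and so $\dim S\le2r^2+r+e_1$. It remains to show that $v\ge2e_1$ when $T_1$ is of one of these four types.

Let $V'\ne0$ be the sum of the nontrivial irreducible $T_1$-submodules of $V\otimes\ok$. For $E_7$ and $E_8$, we have $\dim V'\ge56$ and $\dim V'\ge248$, respectively, which is enough.

By (\ref{eq-inv}), the space $V'$ is orthogonal to the $T_1$-invariant vectors. So $\omega$ is nonzero on $V'$, and $V'$ has a nonzero invariant scalar-valued alternating form. The only nontrivial irreducible $G_2$-module of dimension less than $14$ has dimension $7$. The only nontrivial irreducible $F_4$-module of dimension less than $52$ has dimension $26$. Every invariant bilinear form on these two modules is symmetric. Hence $\dim V'\ge14$ for $G_2$ and $\dim V'\ge52$ for $F_4$.
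\end{proof}

\begin{proposition} \ Suppose that $L\ne0$ has no simple ideal, and put $n=\alpha(L)$. Then $\dim L<2n^2+n$.
\label{prop-nosimple}
\end{proposition}

\begin{proof} The algebra $L$ is not semisimple. By Proposition \ref{prop-red} (iv), (v) and Lemma \ref{lem-exc}, we have $\dim S\le2d^2+d+v/2$. So it follows from (\ref{eq-dim}) and Proposition \ref{prop-red} (ii), (iii) that
\begin{align*}
\dim L & \le k^2+k+2(k+1)d+2d^2+d\\
& =2n^2+n-k^2-2(k-1)d.
\end{align*}
Since $k\ge1$, the assertion follows.
\end{proof}

\section{Semisimple Lie algebras}

\subsection{Preliminaries}

Let $T$ be an absolutely simple Lie algebra over $K$. We use the Tits index of its adjoint group (\cite{T}). A simple root is called circled if it is nontrivial on the maximal split torus. Suppose that $T$ is not of type $A$ or $C$, where we regard $B_2$ as $C_2$ and $D_3$ as $A_3$. Then exactly one simple root $\delta$ is not orthogonal to the highest root $\theta$. For the types $B$ and $D$, it is the second simple root in the usual numbering. The dual Coxeter numbers $h^\vee$ are as follows.

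\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
type & $B_r\ (r\ge3)$ & $D_r\ (r\ge4)$ & $G_2$ & $F_4$ & $E_6$ & $E_7$ & $E_8$\\
\hline
$h^\vee$ & $2r-1$ & $2r-2$ & 4 & 9 & 12 & 18 & 30\\
$\dim T$ & $2r^2+r$ & $2r^2-r$ & 14 & 52 & 78 & 133 & 248\\
\hline
\end{tabular}
\end{center}

\begin{lemma} \ If $\delta$ is circled, then $\alpha(T)\ge h^\vee-1$. In particular, $\alpha(T)>\rk T$ and $\varepsilon(T)<0$.
\label{lem-heis}
\end{lemma}

\begin{proof} The coroot $\theta^\vee$ is orthogonal to all the uncircled simple roots and is fixed by the diagram automorphisms. So it is a cocharacter of the maximal split torus, and the grading $T=T_{-2}\oplus\cdots\oplus T_2$ given by $\theta^\vee$ is defined over $K$. As is well known, $\dim T_2=1$ and $\dim T_1=2h^\vee-4$. Apply Lemma \ref{lem-iso} to the bracket $T_1\times T_1\to T_2$. We get an abelian subalgebra $W\oplus T_2$ of dimension at least $h^\vee-1$. The above table shows that $h^\vee-1>\rk T$ and that $\varphi(h^\vee-1)=(h^\vee)^2-1>\dim T$.
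\end{proof}

\subsection{Real forms}

\begin{lemma} \ {\rm (i)} If $K$ is formally real, then there is a semisimple Lie algebra $S$ over $K$ of any given type such that $\alpha(S)=\rk S$. For $K=\br$, the compact form has this property.

{\rm (ii)} Let $T$ be a noncompact real form of type $B_r$ or $C_r$ with $r\ge3$, or of an exceptional type. Then $\alpha(T)>\rk T$.
\label{lem-real}
\end{lemma}

\begin{proof} (i) A Chevalley basis gives a Lie algebra $S_\bq$ over $\bq$ such that $S_\bq\otimes\br$ is the compact form. Its Killing form is negative definite. Since the form can be diagonalized over $\bq$, it is also negative definite on $S=S_\bq\otimes K$ with respect to any ordering of $K$. For $x\in S$, the orthogonal complement of an $\operatorname{ad}x$-stable subspace is therefore a stable complement. So $\operatorname{ad}x$ is semisimple. It follows that every abelian subalgebra of $S$ is contained in a Cartan subalgebra of $S\otimes\ok$.

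(ii) By the list of Satake diagrams and restricted roots (\cite{H}, Chapter X, Table VI), Lemma \ref{lem-heis} applies unless $T$ is one of
$$\mathfrak{so}(2r,1),\quad F_{4(-20)},\quad E_{6(-26)},\quad \mathfrak{sp}_{2r}(\br),\quad \mathfrak{sp}(a,b)\ \ (a+b=r).$$
In the first three cases, the root space of the highest restricted root is abelian and has dimension $2r-1,\ 7$ and $8$, respectively. In $\mathfrak{sp}_{2r}(\br)$, the stabilizer of a Lagrangian subspace has an abelian nilradical of dimension $r(r+1)/2$. In $\mathfrak{sp}(a,b)$, the stabilizer of an isotropic quaternionic line has a graded nilradical $T_1\oplus T_2$ with $\dim T_1=4(r-2)$ and $\dim T_2=3$. So Lemma \ref{lem-iso} gives $\alpha(T)\ge(r-2)+3>r$.
\end{proof}

\subsection{Forms over $p$-adic fields and totally imaginary fields}

Let $K$ be a $p$-adic field or a totally imaginary number field. We use the following three known facts.

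\medskip
(A) Every quadratic form over $K$ in at least five variables is isotropic.

(B) Every central division algebra of exponent two over $K$ is a quaternion algebra.

(C) Every anisotropic semisimple group over $K$ has only factors of type $A$ (\cite{PR}, Theorems 6.5 and 6.25, applied to the finite extensions of $K$).

\begin{proposition} \ Let $S\ne0$ be a semisimple Lie algebra over $K$. Then $\varepsilon(S)\le0$. If $\varepsilon(S)=0$, then $S$ is absolutely simple of type $A_{\alpha(S)}$.
\label{prop-padic}
\end{proposition}

\begin{proof} First suppose that $S$ is absolutely simple of rank $r$. For type $A_r$, we have $\dim S=\varphi(r)$ and $r\le\alpha(S)$, so the assertion holds. We will show that $\varepsilon(S)<0$ for the other types.

Suppose that $S$ is of type $C_r$ with $r\ge2$. By (B), it is split or is defined by a hermitian form of rank $r$ over a quaternion division algebra with its canonical involution. By (A), every such form of rank at least two is isotropic. Put $w=[r/2]$. In both cases, $S$ has a parabolic subalgebra which becomes, over $\ok$, the stabilizer of an isotropic subspace of dimension $2w$. The center of its nilradical has dimension $w(2w+1)$. If $r$ is odd, then the nilradical is larger than its center. So we have
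$$\alpha(S)\ge w(2w+1)+r-2w.$$
The right-hand side is $3$ for $r=2$, is $4$ for $r=3$ and is at least $2r$ for $r\ge4$. Hence $\varphi(\alpha(S))>2r^2+r$ in all these cases.

For the remaining types, it is enough by Lemma \ref{lem-heis} to see that $\delta$ is circled. Suppose that $S$ is of type $B_r\ (r\ge3)$ or $D_r\ (r\ge4)$ and is not a triality form. By (B), it is defined by a quadratic form in at least seven variables or by a skew-hermitian form over a quaternion division algebra. The quadratic form has Witt index at least two by (A), and the skew-hermitian form is isotropic by (C). In either case the second simple root is circled.

Suppose that $S$ is a triality form or is of an exceptional type. If $S$ is quasi-split, then every simple root is circled. Otherwise its anisotropic kernel has only factors of type $A$ by (C). According to \cite{T}, Table II, the possible kernels are
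$$3A_1\subset D_4,\qquad 2A_2,\ A_3,\ A_5\subset E_6,\qquad 3A_1\subset E_7,$$
and $\delta$ is circled in each of the corresponding indices.

Next let $S$ be simple. Then $S$ is absolutely simple over a finite extension $K'$ of $K$, and $K'$ is again $p$-adic or totally imaginary. Put $e=[K':K]$, and let $a$ be the value of $\alpha(S)$ computed over $K'$. Then
$$\dim_KS\le e\varphi(a)\le\varphi(ea)\le\varphi(\alpha(S)),$$
and the second inequality is strict if $e>1$. Finally, if $S$ has more than one simple ideal, then $\varepsilon(S)<0$ by (\ref{eq-super}).
\end{proof}

\subsection{Proof of Theorem \ref{th-main}, Corollary \ref{cor-real} and Theorem \ref{th-gap}}

\ 

\noindent {\it Proof of Theorem \ref{th-main}.} (i) Splitting off simple ideals one by one, we can write $L=S_0\oplus L_1$, where $S_0$ is semisimple and $L_1$ has no simple ideal. Put $n_0=\alpha(S_0)$ and $n_1=\alpha(L_1)$. Then $n_0+n_1\le n$ and
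$$\dim S_0\le\gamma(\rk S_0)\le\gamma(n_0).$$
If $L_1\ne0$, then $\dim L_1<2n_1^2+n_1\le\gamma(n_1)$ by Proposition \ref{prop-nosimple}. So $\dim L<\gamma(n)$ by (\ref{eq-super}). If $L_1=0$, then $\dim L\le\gamma(\rk L)\le\gamma(n)$, and the equality implies $\rk L=n$.

(ii) follows from (i) and Lemma \ref{lem-real} (i).

(iii) By (i) and the additivity of $\alpha$, the conditions $\alpha(L)\le n$ and $\dim L=\gamma(n)$ hold if and only if the type of $L\otimes\mathbb C$ is listed for $n$ in Table 1 and $\alpha(T)=\rk T$ for every simple ideal $T$ of $L$. No entry of Table 1 has a repeated factor. So each $T$ is absolutely simple. Both real forms of type $A_1$ have $\alpha(T)=1$. For the other types in the table, Lemma \ref{lem-real} shows that $\alpha(T)=\rk T$ if and only if $T$ is compact. \hfill$\square$

\medskip
\noindent {\it Proof of Corollary \ref{cor-real}.} If $C$ is an abelian subalgebra of the Lie algebra of a Lie group, then the closure of $\exp C$ is a connected abelian subgroup of dimension at least $\dim C$. So the first assertion follows from Theorem \ref{th-main} (i). On the other hand, take a compact Lie group of rank $n$ and dimension $\gamma(n)$. Its closed connected abelian subgroups are tori of dimension at most $n$. \hfill$\square$

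\medskip
\noindent {\it Proof of Theorem \ref{th-gap}.} Put $M=2n^2-3n+3=\gamma(n-1)+2$. By Theorem \ref{th-main} (i), we may assume $\alpha(L)=n$. Use the notation of Section 2.2, so that $k=n-d$. Put $s=d$ if $t=0$ and $s=d-1$ if $t>0$. Then $\dim S\le\gamma(s)$, and (\ref{eq-diff}) gives
\begin{equation}
\dim L\le\begin{cases}\gamma(s)+n^2+n-dn & \text{if $t=0$},\\ \gamma(s)+n^2+n-\frac12d(n+d-1) & \text{if $t>0$}.\end{cases} \label{eq-gap}
\end{equation}
If $s\le11$, then $\dim L\le269+n^2+n\le M$ since $n\ge19$. So we may assume $s\ge12$ and replace $\gamma(s)$ by $2s^2+s$. The right-hand sides of (\ref{eq-gap}) then become convex quadratic polynomials in $d$.

If $t>0$, then $1\le d\le n-1$. The values of the polynomial at the two ends are $n^2+n/2$ and $2n^2-4n+5$. If $t=0$ and $k\ge2$, then $0\le d\le n-2$. The values at the two ends are $n^2+n$ and $2n^2-4n+6$. All these four numbers are at most $M$.

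Finally let $t=0$ and $k=1$. Then $d=n-1\ge18$, the form $\omega$ is symplectic, and $v\le2d$. By (\ref{eq-dim}), it is enough to show that
$$v+\dim S\le2d^2+d.$$
This is clear if $v=0$ or $\dim S\le2d^2-d$. Suppose that $v>0$ and $\dim S>2d^2-d$. Since $\rk S\le d$, the algebra $S$ is of type $B_d$ or $C_d$ by Lemma \ref{lem-app} (ii) in the appendix.

If $S$ acts trivially on $V$, then $[S,N]=0$ by the complete reducibility. A Cartan subalgebra of $S$, the ideal $A$ and an element of $N\setminus A$ then span an abelian subalgebra of dimension $d+2>n$, a contradiction. So $S$ embeds in $\mathfrak{sp}(V)$. Comparing the dimensions, we get $v=2d$ and $S\cong\mathfrak{sp}(V)$. Hence $\alpha(S)\ge d(d+1)/2>d$, contradicting Proposition \ref{prop-red} (iv). Thus the bound is proved.

If $K$ is formally real, take the algebra of type $B_{n-1}$ given by Lemma \ref{lem-real} (i). Its direct sum with the nonabelian Lie algebra of dimension two has $\alpha=n$ and dimension $M$. \hfill$\square$

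\subsection{Proof of Theorem \ref{th-padic}, Corollary \ref{cor-padic} and Theorem \ref{th-ass}}

\ 

\noindent {\it Proof of Theorem \ref{th-padic}.} By Proposition \ref{prop-padic}, we have $\varepsilon(S)\le0$ for every semisimple $S$, including $S=0$. So $\varepsilon(L)<0$ for every non-semisimple $L$ by Theorem \ref{th-excess}. Hence $\alpha(L)\le n$ implies $\dim L\le\varphi(n)$. By Proposition \ref{prop-padic}, the equality is possible only for a form of type $A_n$.

There is a central division algebra $D$ of degree $n+1$ over $K$. Let $L$ be the Lie algebra of its elements of reduced trace zero, so that $\dim L=n^2+2n$. If $C$ is an abelian subalgebra of $L$, then $K\oplus C$ is contained in a subfield of $D$. Hence $\dim C\le n$. \hfill$\square$

\medskip
\noindent {\it Proof of Corollary \ref{cor-padic}.} By Theorem \ref{th-padic}, the Lie algebra of the group has an abelian subalgebra of dimension $n+1$. The exponential of a sufficiently small lattice in it is isomorphic to $\mathbb Z_p^{n+1}$. Conversely, such a closed subgroup has an abelian Lie algebra of dimension $n+1$. So the group of the elements of reduced norm one in the above $D$, with $K=\bq_p$, has no such subgroup. \hfill$\square$

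\medskip
\noindent {\it Proof of Theorem \ref{th-ass}.} We may assume $B\ne0$. Regard $B$ as a Lie algebra. A subspace of commuting elements generates a commutative subalgebra, so $\alpha(B)\le n$. Let $L$ be the set of $x\in B$ such that the left multiplication by $x$ has trace zero. Then $B=K\oplus L$ as a Lie algebra, and $\alpha(L)\le n-1$.

The Jacobson radical $J$ of $B$ is a nilpotent Lie ideal contained in $L$, and $(B/J)\otimes\ok$ is a product of matrix algebras. So every ideal $S$ of $L/\rad L$ has only factors of type $A$ over $\ok$. By (\ref{eq-super}), we have
$$\dim S\le\varphi(\rk S)\le\varphi(\alpha(S)).$$
By Theorem \ref{th-excess}, we get $\varepsilon(L)\le0$, with the equality only if $L$ is semisimple. Therefore
$$\dim B\le1+\varphi(n-1)=n^2.$$
If $\dim B=n^2$, then $L$ is semisimple. So $J=0$ and the center of $B$ is $K$, which means that $B$ is central simple. A central division algebra of degree $n$ attains the equality, and it exists over every $p$-adic field and every number field. \hfill$\square$

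\section{Appendix}

Here we verify the numerical facts on $\gamma$. All the Lie algebras in this section are defined over $\ok$.

\begin{lemma} \ {\rm (i)} The values of $\gamma(n)$ and the types attaining them are those in Table 1.

{\rm (ii)} Let $d\ge16$. A semisimple Lie algebra of rank at most $d$ and of dimension greater than $2d^2-d$ is of type $B_d$ or $C_d$.
\label{lem-app}
\end{lemma}

\begin{proof} (i) A sum of classical simple algebras of total rank $c\ge1$ has dimension at most $2c^2+c$. The equality holds only for $B_c$ and $C_c$, where $B_1=C_1=A_1$. For a nonzero sum of exceptional simple algebras of total rank $m\le14$, the possible $m$ and the largest dimensions $e(m)$ are as follows.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
$m$ & 2 & 4 & 6 & 7 & 8 & 9 & 10 & 11 & 12 & 13 & 14\\
\hline
$e(m)$ & 14 & 52 & 78 & 133 & 248 & 147 & 262 & 185 & 300 & 211 & 326\\
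\hline
\end{tabular}
\end{center}

\noindent They are attained only by
$$G_2,\ F_4,\ E_6,\ E_7,\ E_8,\ E_7+G_2,\ E_8+G_2,\ E_7+F_4,\ E_8+F_4,\ E_7+E_6,\ E_8+E_6,$$
respectively. Put $e(0)=0$. For $n\le14$, we obtain Table 1 by maximizing $e(m)+2(n-m)^2+(n-m)$ over $m\le n$.

The dimension of an exceptional simple algebra is at most $31$ times its rank, with the equality only for $E_8$. So a semisimple algebra of rank $n$ whose exceptional part has rank $m$ has dimension at most $31m+2(n-m)^2+(n-m)$. This function is strictly convex in $m$. Hence
\begin{equation}
\gamma(n)\le\widetilde\gamma(n):=\max(31n,\,2n^2+n), \label{eq-maj}
\end{equation}
and the value $\widetilde\gamma(n)$ can be attained only for $m=0$ or $m=n$. Suppose that $n\ge15$. Then $\widetilde\gamma(n)=2n^2+n$. It cannot be attained for $m=n$, since this would require $n=15$ and a sum of copies of $E_8$. So it is attained exactly by $B_n$ and $C_n$.

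(ii) Since $\gamma(d-1)=2d^2-3d+1$, the rank must be $d$. If the algebra is not simple, then its dimension is at most $\widetilde\gamma(a)+\widetilde\gamma(d-a)$ for some $1\le a\le d-1$ by (\ref{eq-maj}). Since $\widetilde\gamma$ is convex, this is at most
$$\widetilde\gamma(1)+\widetilde\gamma(d-1)=2d^2-3d+32\le2d^2-d.$$
So the algebra is simple. The types $A_d$ and $D_d$ have dimensions $d^2+2d$ and $2d^2-d$, so only $B_d$ and $C_d$ remain.
\end{proof}

\begin{thebibliography}{BGH}

\bibitem[B]{B} N. Bourbaki, {\it Lie Groups and Lie Algebras, Chapters 1--3}, Springer, 1989.

\bibitem[BGH]{BGH} J. Buhler, R. Gupta and J. Harris, {\it Isotropic subspaces for skewforms and maximal abelian subgroups of $p$-groups}, J. Algebra {\bf 108} (1987), 269--279.

\bibitem[H]{H} S. Helgason, {\it Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.

\bibitem[Ma]{Ma} A. I. Malcev, {\it Commutative subalgebras of semi-simple Lie algebras}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 9} (1945), 291--300.

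\bibitem[M1]{M1} M. V. Milentyeva, {\it On the dimensions of commutative subalgebras and subgroups}, arXiv:1408.1491.

\bibitem[M2]{M2} M. V. Milentyeva, {\it On the dimensions of commutative subalgebras and subgroups of nilpotent algebras and Lie groups of class 2}, arXiv:1408.2315.

\bibitem[O]{O} A. Yu. Ol'shanskii, {\it The number of generators and orders of abelian subgroups of finite $p$-groups}, Math. Notes {\bf 23} (1978), 183--185.

\bibitem[PR]{PR} V. Platonov and A. Rapinchuk, {\it Algebraic Groups and Number Theory}, Academic Press, 1994.

\bibitem[S]{S} I. Schur, {\it Zur Theorie der vertauschbaren Matrizen}, J. Reine Angew. Math. {\bf 130} (1905), 66--76.

\bibitem[T]{T} J. Tits, {\it Classification of algebraic semisimple groups}, Proc. Sympos. Pure Math. {\bf 9}, Amer. Math. Soc., 1966, 33--62.

\end{thebibliography}

\end{document}
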